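\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\z}{\mathbf{z}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}

\begin{document}

\title[Nonexistence of regular solutions of the Lighthill problem]
{A Short Proof of the Nonexistence of Regular Solutions of the Lighthill Problem for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffraction of a plane shock by a convex wedge in potential flow. Chen, Feldman, Hu, and Xiang proved that this problem has no regular solution that is subsonic up to the corner. We give a short proof of their theorem. Green's formula shows that a Lipschitz potential has zero derivative at the corner. After a suitable affine function is subtracted, the maximum principle then forces the sets where the potential is positive and negative to cross. The proof uses no elliptic regularity estimate, no barrier construction, and no equation for the velocity. It also removes the non-tangency condition previously imposed on the diffracted shock.
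\end{abstract}

\keywords{Lighthill problem, shock diffraction, potential flow, free boundary problem, corner singularity, maximum principle}
\subjclass[2020]{35M12, 35B65, 35B50, 35R35, 76H05, 76L05}
\maketitle

\section{Introduction}

This paper deals with the Lighthill problem, in which a plane shock runs along a flat wall into a gas at rest and is diffracted at a corner where the wall turns away from the gas. The model is polytropic potential flow:
\begin{equation}\label{eq:flow}
\partial_t\rho+\operatorname{div}_{\mathbf x}(\rho\nabla_{\mathbf x}\Phi)=0,
\qquad
\partial_t\Phi+\tfrac12|\nabla_{\mathbf x}\Phi|^2+i(\rho)=i(\rho_0).
\end{equation}
Here $\Phi$ is the velocity potential, $\rho$ is the density, and $\rho_0>0$ is the density of the gas at rest. The sound speed $c$ and the enthalpy $i$ satisfy $c^2=\rho^{\gamma-1}$ and $i'(\rho)=c^2/\rho$, with $\gamma\ge1$.

Suppose that the flow behind the incident shock is subsonic. Chen, Feldman, Hu, and Xiang \cite[Theorem 2.1]{CFHX} proved that there is then no regular self-similar solution, the main requirements on such a solution being that it is Lipschitz and subsonic up to the corner. They bound the second derivatives of the potential by the Nirenberg and Schauder estimates, derive oblique derivative problems for the velocity components, and construct barriers to show that the velocity is continuous at the corner. They then prove that the potential is monotone in a direction assumed to be transversal to the shock, and contradict this by an integral identity.

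Our purpose is to give a simpler proof. We keep the plan of \cite{CFHX}, which is to show that the corner must be a stagnation point and then that it cannot be one, but carry out both parts differently. The first part follows from one application of Green's formula. For the second, we subtract from the potential an affine function whose gradient is small and bisects the directions of the wall before and after the corner. The difference is positive near the corner on one side of the wedge, where it can have no maximum. It is negative near the corner on the other side, where it can have no minimum. Together with the boundary data, this makes its positive and negative sets cross. No transversality of the shock is needed.

Both devices have classical origins. Estimating a planar gradient through its Jacobian is due to Morrey \cite{Morrey} and Nirenberg \cite{Nirenberg}; see \cite[Chapter 12]{GT}. Elling \cite{Elling} combined their method with the slip conditions on two walls to prove that a steady, uniformly subsonic flow along an infinite corner comes to rest at infinity. Lemma \ref{lem:corner} below rests on the same idea, and a Jacobian is also integrated in the last step of \cite{CFHX}. Subtracting an affine function and counting sign changes on the boundary goes back to Rad\'o and Kneser \cite{Kneser,Rado}; see Alessandrini \cite{Alessandrini} for its use in locating critical points.

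The diffraction problem was studied by Lighthill \cite{Lighthill} for small turning angles, and was solved for the nonlinear wave system by Chen, Deng, and Xiang \cite{CDX}. For the related problem of shock reflection in potential flow, see Chen and Feldman \cite{CF} for existence when the wedge is symmetric, and Hu \cite{Hu} for a nonexistence theorem when it is not. Low regularity of such configurations for the isentropic Euler system is proved by Chen, Feldman, and Xiang \cite{CFX}.

In \S\ref{sec:form} we set up the free boundary problem and state the theorem, which is proved in \S\ref{sec:proof}. Appendix \ref{app} is a supplement. It shows that the conclusion persists even if the flow is allowed to approach the sonic speed at the corner.

\section{Mathematical formulation and the main theorem}\label{sec:form}

\subsection{The self-similar equation}
Let $\sigma\in(0,\pi)$ be the angle through which the wall turns. In polar coordinates centered at the corner, the gas occupies the sector
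\[
\Lambda:=\{r>0,\ -\sigma<\theta<\pi\}.
\]
The inward unit normals on its sides $\theta=\pi$ and $\theta=-\sigma$ are, respectively,
\[
\nnu_+=(0,1),\qquad \nnu_-=(\sin\sigma,\cos\sigma).
\]
A self-similar flow has the form $\Phi=t\phi(\z)$, $\rho=\rho(\z)$, where $\z=(\xi,\eta)=\mathbf x/t$. With $\varphi:=\phi-\frac12|\z|^2$, system \eqref{eq:flow} becomes, wherever the flow is smooth,
\begin{gather}
\cL\phi:=\sum_{j,l=1}^2\big(c^2\delta_{jl}-\partial_j\varphi\,\partial_l\varphi\big)\,\partial_{jl}\phi=0,\label{eq:pde}\\
i(\rho)+\varphi+\tfrac12|D\varphi|^2=i(\rho_0).\label{eq:bernoulli}
\end{gather}
For a given solution, we regard $\cL$ as a linear operator. It annihilates affine functions, and it is elliptic where $|D\varphi|<c$.

\subsection{The incident shock and the subsonic region}
The incident shock lies on a line $\xi=\xi_1$. Ahead of it, $\phi=0$. Behind it, the density is $\rho_1>\rho_0$ and the potential is
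\[
\phi_1=u_1(\xi-\xi_1).
\]
As in \cite{CFHX}, we assume that $0<u_1<c_1:=c(\rho_1)$.

The sonic circle of this state has center $(u_1,0)$ and radius $c_1$. It meets the horizontal wall at $P_0=(u_1-c_1,0)$ and the incident shock at a point $P_1=(\xi_1,\eta_1)$ with $\eta_1>0$. Indeed, the jump condition $\rho_1(\xi_1-u_1)=\rho_0\xi_1$ and \eqref{eq:bernoulli} give, with $s=(\rho_1/\rho_0)^2>1$,
\[
(s-1)(\xi_1-u_1)^2=2\big(i(\rho_1)-i(\rho_0)\big)\le c_1^2\ln s<c_1^2(s-1).
\]

Let $\Gso$ be the closed arc of this circle from $P_0$ to $P_1$ in $\{\eta\ge0\}$. The diffracted shock $\Gsh$ is a closed arc from $P_1$ to a point $P_2\ne0$ on the ray $\theta=-\sigma$. Let $\Gamma^+$ and $\Gamma^-$ be the open segments from the corner to $P_0$ and to $P_2$. The subsonic region $\Omega\subset\Lambda$ is bounded by the Jordan curve
\begin{equation}\label{eq:order}
0\ \xrightarrow{\ \Gamma^+\ }\ P_0\ \xrightarrow{\ \Gso\ }\ P_1\ \xrightarrow{\ \Gsh\ }\ P_2\ \xrightarrow{\ \Gamma^-\ }\ 0 .
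\end{equation}
For $X,Y\in\partial\Omega\setminus\{0\}$, we write $X\prec Y$ if $X$ comes strictly before $Y$ along \eqref{eq:order}.

\subsection{Regular solutions}

\begin{problem}\label{prob}
Find an arc $\Gsh$ and a function $\phi\in{\rm Lip}(\overline\Omega)\cap C^3(\Omega\cup\Gamma^+\cup\Gamma^-)$ that solves \eqref{eq:pde}--\eqref{eq:bernoulli} in $\Omega$, such that
\begin{enumerate}
\item[(i)] $\phi=0$ on $\Gsh$;
\item[(ii)] $\phi=\phi_1$ on $\Gso$;
\item[(iii)] $D\phi\cdot\nnu_\pm=0$ on $\Gamma^\pm$;
\item[(iv)] the flow is subsonic up to the corner: $|D\varphi|<c$ in $\Omega\cup\Gamma^+\cup\Gamma^-$, and
\begin{equation}\label{eq:uniform}
\limsup_{\z\to0}\frac{|D\varphi|}{c}<1.
\end{equation}
\end{enumerate}
\end{problem}

Condition \eqref{eq:uniform} is the uniform ellipticity at the corner under which \cite{CFHX} works; see Lemmas 3.1 and 3.5 there. We use it only in Lemma \ref{lem:corner}, and Appendix \ref{app} shows that it can be dropped.

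\begin{definition}[{\cite[Problem 2.3 and Definition 2.1]{CFHX}}]\label{def:regular}
A \emph{regular solution} of the Lighthill problem is a solution of Problem \ref{prob} with the following further properties: $\phi\in C^1(\overline\Omega\setminus\{0\})$; $D\phi=D\phi_1$ on $\Gso$; the normal component of $\rho D\varphi$ is continuous across $\Gsh$; and, for some $\tilde\sigma\in(\sigma,\pi)$, the vector $(\sin\tilde\sigma,\cos\tilde\sigma)$ is nowhere tangent to $\Gsh$.
\end{definition}

None of these four further properties is needed.

\begin{theorem}[main theorem]\label{thm}
Problem {\rm\ref{prob}} has no solution. In particular, for every $\sigma\in(0,\pi)$, the Lighthill problem has no regular solution.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

Suppose that $\phi$ solves Problem \ref{prob}. The coefficient matrix of $\cL$ is then continuous and positive definite in $\Omega\cup\Gamma^+\cup\Gamma^-$. We use three standard facts.
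\begin{itemize}
\item \emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. A $C^2$ solution of $\cL w=0$ on a connected open subset of $\Omega$ is constant if it attains its maximum there.
\item \emph{Hopf's lemma} \cite[Lemma 3.4]{GT}. If $X\in\Gamma^\pm$ and $\phi<\phi(X)$ in $\Omega$, then $D\phi(X)\cdot\nnu_\pm<0$.
\item \emph{Jordan--Schoenflies theorem} \cite{Newman}. The set $\overline\Omega$ is a topological closed disc. In particular, if $X_1\prec X_2\prec X_3\prec X_4$, every path in $\overline\Omega$ from $X_1$ to $X_3$ meets every path in $\overline\Omega$ from $X_2$ to $X_4$.
\end{itemize}

Fix $0<r_0<\operatorname{dist}(0,\Gso\cup\Gsh)$. For $0<r\le r_0$, let $S_r$ be the arc $\overline\Lambda\cap\{|\z|=r\}$, oriented counterclockwise. The letter $C$ denotes constants independent of $r$.

\begin{lemma}\label{lem:corner}
$\phi(\z)=\phi(0)+o(|\z|)$ as $\z\to0$ in $\overline\Omega$.
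\end{lemma}

\begin{proof}
At a given point, rotate the axes so that $D\varphi$ lies along the first one. Then \eqref{eq:pde} reads $\phi_{22}=-k\phi_{11}$, where $k:=1-|D\varphi|^2/c^2\in(0,1]$. Hence
\begin{equation}\label{eq:J}
J:=-\det D^2\phi=k\phi_{11}^2+\phi_{12}^2\ge\frac k2|D^2\phi|^2.
\end{equation}
By (iv), $k$ is at least some $\lambda>0$ for $0<|\z|\le r_0$. Write $(u,v)=D\phi$ and set
\[
F(r):=\int_{S_r}(v\,du-u\,dv),\qquad
L(r):=\int_{S_r}|D^2\phi|\,ds,\qquad
m(r):=\max_{S_r}|D\phi|.
\]
Along each of $\Gamma^\pm$, the vector $(u,v)$ stays on a fixed line through the origin, so $v\,du-u\,dv$ vanishes there. Green's formula on the region between $S_a$ and $S_b$ therefore gives $F(b)-F(a)=2\int_a^b\int_{S_r}J\,ds\,dr$. By \eqref{eq:J} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Fprime}
F'(r)=2\int_{S_r}J\,ds\ge\frac{\lambda L(r)^2}{2\pi r}.
\end{equation}

Each of the two functions $D\phi\cdot\nnu_\pm$ vanishes at one end of $S_r$, so $|D\phi\cdot\nnu_\pm|\le L$ on $S_r$. Since $\nnu_+$ and $\nnu_-$ are linearly independent, $m\le CL$. Since $\phi$ is Lipschitz, we also have $m\le C$ and $|F|\le CL$. Thus $m^2(1+F^2)\le CL^2\le CrF'$, and
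\begin{equation}\label{eq:dini}
\int_0^{r_0}\frac{m(r)^2}{r}\,dr\le C\int_0^{r_0}\frac{F'(r)}{1+F(r)^2}\,dr\le C\pi .
\end{equation}
Integrating along the ray from the corner to $\z$, we obtain
\[
|\phi(\z)-\phi(0)|\le\int_0^{|\z|}m(r)\,dr
\le|\z|\Big(\int_0^{|\z|}\frac{m(r)^2}{r}\,dr\Big)^{1/2}=o(|\z|).\qedhere
\]
\end{proof}

The next lemma is a strict form, at the corner, of the bound $\phi\le0$ found in \cite[\S3]{CFHX}.

\begin{lemma}\label{lem:negative}
$\phi(0)<0$.
\end{lemma}

\begin{proof}
The vector $\mathbf b:=\nnu_++\nnu_-$ lies in $\Lambda$ and satisfies $\mathbf b\cdot\nnu_\pm=1+\cos\sigma>0$. For $\delta>0$, the solution $w=\phi+\delta\,\mathbf b\cdot\z$ of $\cL w=0$ has a positive inward normal derivative on $\Gamma^\pm$. By Lemma \ref{lem:corner}, it also has a positive derivative in the direction $\mathbf b$ at the corner. Its maximum over $\overline\Omega\cap\{|\z|\le r_0\}$ is therefore attained on $S_{r_0}$. Letting $\delta\to0$ gives $\phi(0)\le\max_{S_{r_0}}\phi$.

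Suppose that $\phi(0)\ge0$. Since $\phi\le0$ on $\Gso\cup\Gsh$, the maximum of $\phi$ over $\overline\Omega$ is then attained at a point of $\Omega\cup\Gamma^+\cup\Gamma^-$. But $\phi$ is not constant, by (ii). So the strong maximum principle excludes $\Omega$, and Hopf's lemma with (iii) excludes $\Gamma^\pm$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
For a small $\varepsilon>0$, let
\[
\psi:=\phi-\phi(0)-\varepsilon\Big(\xi\cos\frac\sigma2-\eta\sin\frac\sigma2\Big),
\]
so that $\cL\psi=0$ in $\Omega$. The argument has three steps.

\smallskip
1. \emph{Signs on the boundary.} The arc $\Gso$ is a graph over the $\xi$-axis with slope $d\eta/d\xi\ge-c_1/\eta_1$. Along it, $d\psi/d\xi\ge u_1-\varepsilon(1+c_1/\eta_1)$ by (ii). On $\Gsh$, we have $\psi=-\phi(0)+O(\varepsilon)$ by (i). By Lemma \ref{lem:negative}, we can thus fix $\varepsilon$ so that
\begin{equation}\label{eq:outer}
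\text{$\psi$ increases along $\Gso$ from $P_0$ to $P_1$, \quad and \quad $\psi>0$ on $\Gsh$.}
\end{equation}
On the wedge, (iii) and Lemma \ref{lem:corner} give
\begin{equation}\label{eq:wall}
\pm D\psi\cdot\nnu_\pm=\varepsilon\sin\frac\sigma2>0,
\qquad
\pm\psi(\z)=\varepsilon|\z|\cos\frac\sigma2+o(|\z|)
\qquad\text{on }\Gamma^\pm.
\end{equation}
Hence, for each sign, all points of $\Gamma^\pm$ close enough to the corner lie in one connected component $G^\pm$ of $\{\z\in\overline\Omega:\pm\psi(\z)>0\}$. The sets $G^+$ and $G^-$ are disjoint. Since $\overline\Omega$ is a topological disc, they are relatively open in $\overline\Omega$ and path connected.

\smallskip
2. \emph{The set $G^\pm$ contains a point $X^\pm\in\partial\Omega\setminus\Gamma^\pm$.} Let $Z$ be the nonempty compact set on which $\pm\psi$ attains its maximum over the closure of $G^\pm$. This maximum is positive, so $Z\subset G^\pm$. Thus every point of $Z$ is a local maximum point of $\pm\psi$ in $\overline\Omega$. If $Z$ were contained in $\Omega$, the strong maximum principle would make it open in the plane, which is impossible. So $Z$ contains a point $X^\pm\in\partial\Omega$. The first relation in \eqref{eq:wall} shows that $X^\pm\notin\Gamma^\pm$. Also $X^\pm\neq0$, because $\psi(0)=0$.

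\smallskip
3. \emph{The two sets cross.} By Step 2,
\[
X^-\in\Gamma^+\cup\Gso\cup\Gsh,\qquad X^+\in\Gso\cup\Gsh\cup\Gamma^-.
\]
It follows that $X^-\prec X^+$. This is clear from \eqref{eq:order} if $X^-\in\Gamma^+$ or $X^+\in\Gamma^-$. Otherwise it follows from \eqref{eq:outer}, since $\psi(X^-)<0<\psi(X^+)$. Now choose $Y^\pm\in G^\pm\cap\Gamma^\pm$ so close to the corner that
\[
Y^+\prec X^-\prec X^+\prec Y^-.
\]
A path in $G^+$ from $Y^+$ to $X^+$ must meet a path in $G^-$ from $X^-$ to $Y^-$. This contradicts $G^+\cap G^-=\emptyset$.
\end{proof}

\appendix
\section{Flows that may become sonic at the corner}\label{app}

Condition \eqref{eq:uniform} entered \S\ref{sec:proof} only through Lemma \ref{lem:corner}. The following lemma therefore shows that Theorem \ref{thm} remains true when \eqref{eq:uniform} is deleted from Problem \ref{prob}. The reason is that $J$ controls the derivatives of the mass flux even where $k$ is small.

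\begin{lemma}
Lemma {\rm\ref{lem:corner}} holds without assumption \eqref{eq:uniform}.
\end{lemma}

\begin{proof}
We may assume that $\rho$ lies between two positive constants for $0<|\z|\le r_0$. For $\gamma=1$, this follows from \eqref{eq:bernoulli} and the Lipschitz bound. For $\gamma>1$, the function
\[
K:=c^2+\tfrac{\gamma-1}{2}|D\varphi|^2=\rho_0^{\gamma-1}-(\gamma-1)\varphi
\]
is continuous up to the corner. If $K(0)=0$, then $D\phi=D\varphi+\z\to0$ at the corner, and the lemma follows. If $K(0)>0$, the bounds on $\rho$ follow from $\frac{2}{\gamma+1}K\le c^2\le K$.

Keep $J$, $F$, and $m$ as before, and replace $L$ by
\[
\ell(r):=\int_{S_r}\big(1+\sqrt J\,\big)\,ds\ge\pi r .
\]
The equality in \eqref{eq:Fprime} still holds, so $\ell^2\le Cr(r+F')$.

Let $\mathbf Q:=\rho D\varphi$. By \eqref{eq:bernoulli}, $D\rho=-\rho c^{-2}D^2\phi\,D\varphi$. In the axes used for \eqref{eq:J}, this gives
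\[
D\mathbf Q=\rho\begin{pmatrix}k\phi_{11}-1&k\phi_{12}\\ \phi_{12}&\phi_{22}-1\end{pmatrix},
\qquad
|\phi_{12}|\le\sqrt J,\qquad |\phi_{22}|=|k\phi_{11}|\le\sqrt J .
\]
Hence $|D\mathbf Q|\le C(1+\sqrt J\,)$. On $\Gamma^\pm$ we have $\z\cdot\nnu_\pm=0$, and so $\mathbf Q\cdot\nnu_\pm=0$. As before, $|\mathbf Q|\le C\ell$ on $S_r$. Since $D\phi=\mathbf Q/\rho+\z$, we get $m\le C\ell$.

Next, write
\[
v\,du-u\,dv=(\varphi_\eta\,du-\varphi_\xi\,dv)+d(\eta u-\xi v)+(v\,d\xi-u\,d\eta).
\]
In the same axes, the first term equals $-\partial_1\varphi\,(\phi_{12}\,dz_1+\phi_{22}\,dz_2)$, whose norm is at most $C\sqrt J$. The integrals of the other two terms over $S_r$ are $O(r)$. Hence $|F|\le C\ell$.

Consequently, $m^2(1+F^2)\le C\ell^2\le Cr(r+F')$. As in \eqref{eq:dini}, the integral $\int_0^{r_0}m^2\,dr/r$ is finite, and the last line of the proof of Lemma \ref{lem:corner} applies.
\end{proof}

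\end{document}
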